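\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{xcolor}
\usepackage{tikz}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue!50!black,citecolor=blue!50!black,urlcolor=blue!50!black}
\definecolor{RedV}{RGB}{190,45,45}
\tikzset{
  vcore/.style={circle,draw=RedV,fill=RedV!70,thick,inner sep=0pt,minimum size=4mm},
  vleaf/.style={circle,draw=RedV,fill=RedV!12,thick,inner sep=0pt,minimum size=4mm},
  redge/.style={thick,RedV}
}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\calC}{\mathcal C}
\newcommand{\calF}{\mathcal F}
\newcommand{\cost}{\operatorname{cost}}

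\title{Every subcubic graph has a \(5\)-crumby coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A red--blue vertex coloring is \(\ell\)-crumby if every blue vertex has at most one blue neighbor, every red vertex has a red neighbor, and no red path has \(\ell\) edges. Thomassen's conjecture on crumby colorings concerns \(\ell=3\). It is false in general, and positive results are known only for special classes, such as subcubic outerplanar graphs. Bar\'at and Bl\'azsik recently showed that \(\ell=88\) suffices for all subcubic graphs. We prove that \(\ell=5\) suffices, and that the red components can be required to have at most eight vertices. The least value that works for all subcubic graphs is therefore \(4\) or \(5\). We also prove a conjecture of Bar\'at and Bl\'azsik on the symmetric version of the problem, without its connectivity hypothesis: every cubic graph has a red--blue coloring in which each monochromatic component has radius one or two. This bound on the radius is sharp. Both proofs use recolorings that preserve extremality, directed so that they always lead away from a fixed reference coloring. Neither proof uses a computer.
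\end{abstract}

\section{Introduction}\label{sec:intro}

In his work on Wegner's conjecture \cite{Wegner} for squares of planar cubic graphs, Thomassen \cite{Thomassen} proposed splitting a cubic graph into very small red and blue pieces, with no red piece a single vertex. Following \cite{BB}, call a red--blue vertex coloring \emph{\(\ell\)-crumby} if every blue vertex has at most one blue neighbor, every red vertex has a red neighbor, and there is no red path with \(\ell\) edges, induced or not. The \(3\)-crumby colorings are known simply as \emph{crumby colorings} \cite{Barat}. Thomassen conjectured that they exist in all \(3\)-connected cubic graphs. The triangular prism is an exception, and Bellitto, Klimo\v{s}ov\'a, Merker, Witkowski and Yuditsky \cite{BellittoEtAl} found infinitely many others.

One response has been to restrict the graph. Crumby colorings exist in subcubic trees \cite{Barat} and, by work of Bar\'at, Bl\'azsik and Dam\'asdi \cite{BBD}, in \(2\)-connected subcubic outerplanar graphs and in subcubic graphs with every edge subdivided. Pint\'er gave a computer-assisted proof for all subcubic outerplanar graphs \cite{PinterOuter} and constructed counterexamples of treewidth two \cite{PinterK4}.

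The other response is to ask how much of Thomassen's conjecture is true in general. Bar\'at \cite[Problem~1.1]{Workshop} asked which relaxation of the red condition guarantees a coloring. Bar\'at and Bl\'azsik \cite[Theorem~3]{BB} gave the first bound: every subcubic graph has an \(88\)-crumby coloring. We show that the conjecture is much closer to the truth.

\begin{theorem}[Main theorem]\label{thm:main}
Every finite simple subcubic graph has a \(5\)-crumby coloring in which each red component has at most eight vertices.
\end{theorem}

In view of the counterexamples above, the least \(\ell\) that works for all subcubic graphs is \(4\) or \(5\). The same holds for \(3\)-connected cubic graphs. We do not decide between the two values; Section~\ref{sec:proof} describes an obstacle to reaching \(4\).

Bar\'at and Bl\'azsik also studied the symmetric problem, in which single-vertex components are forbidden in both colors. They proved that every cubic graph has such a coloring with components of order at most \(13\), or at most \(12\) if there is a perfect matching \cite[Theorems~1 and~2]{BB}. They conjectured that in a \(2\)-edge-connected cubic graph all components can be made to have radius one or two \cite[Conjecture~8]{BB}. Our second theorem confirms this for every cubic graph.

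\begin{theorem}[Radius theorem]\label{thm:radius}
Every finite simple cubic graph has a red--blue vertex coloring in which each monochromatic component has radius one or two. In particular, each component has at least two and at most ten vertices.
\end{theorem}

The radius cannot be lowered. A component of radius one has at most four vertices, whereas the Heawood graph forces a component with at least seven \cite[Proposition~7]{BB}.

The proof of Theorem~\ref{thm:main} begins as in \cite{BB}. If the number of monochromatic edges is as small as the degree conditions allow, then a long red path can be cut at no cost, provided that another vertex is made red \cite[Lemmas~14 and~16]{BB}. The new red vertex may create another long path. Bar\'at and Bl\'azsik control this by choosing a sparse set of cuts with Haxell's theorem on independent transversals. We instead keep cutting, under the rule that no vertex changes color twice. The vertices that turn red then form an independent set, while a red path with five edges can be cut at either of two adjacent vertices. So no such path is left when the process stops.

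The difficulty is that a cut leaves a vertex without red neighbors, and all of its neighbors may already have changed color. We prevent this by choosing in advance which blue vertices may turn red. The requirements on this set form a system of not-all-equal constraints, which we solve by the linear-algebra argument that Seymour \cite{Seymour} used for hypergraph two-coloring.

For Theorem~\ref{thm:radius} vertices may change color many times, and progress is measured by an integer height function. Either the process stops at the desired coloring, or the graph is bipartite and its extremal colorings have a rigid form. In the second case we find an extremal coloring with at most one bad component and repair that component directly.

\section{Optimal colorings and their defects}\label{sec:optimal}

Throughout, \(G\) is a finite simple graph of maximum degree at most three, and a \emph{coloring} assigns red or blue to each vertex. The word \emph{degree} refers to the degree in \(G\) unless we say otherwise.

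\begin{definition}[Leaves and cores]\label{def:core}
For a coloring \(c\), let \(m(c)\) be the number of \emph{monochromatic} edges, those whose ends have the same color. A vertex is a \emph{singleton}, a \emph{leaf}, or a \emph{core vertex} according as it has zero, one, or at least two neighbors of its own color. A \emph{monochromatic component} is a component of the subgraph induced by one color class, and its \emph{core} is the subgraph induced by its core vertices.
\end{definition}

The interior vertices of a monochromatic path are core vertices. Hence every nonempty core is connected.

\begin{lemma}[Small cores]\label{lem:small}
If the core of a monochromatic component has at most three vertices, then the component has at most eight vertices, has radius at most two, and contains no path with five edges.
\end{lemma}
\begin{proof}
A component with empty core has at most two vertices. If the core has \(k\in\{1,2,3\}\) vertices, then it has at least \(k-1\) edges, so at most \(3k-2(k-1)=k+2\) leaves are attached to it. This gives at most \(2k+2\le 8\) vertices. Some core vertex is adjacent to all other core vertices, so the radius is at most two. A path with five edges would need four core vertices.
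\end{proof}

Figure~\ref{fig:components} shows the two maximal components of this kind.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.9]
  \node[vcore] (a) at (0,0) {};
  \node[vcore] (b) at (1.2,0) {};
  \node[vcore] (c) at (2.4,0) {};
  \node[vleaf] (a1) at (-.9,.7) {};
  \node[vleaf] (a2) at (-.9,-.7) {};
  \node[vleaf] (b1) at (1.2,1.1) {};
  \node[vleaf] (c1) at (3.3,.7) {};
  \node[vleaf] (c2) at (3.3,-.7) {};
  \draw[redge] (a1)--(a)--(b)--(c)--(c1) (a)--(a2) (b)--(b1) (c)--(c2);
  \node[vcore] (x) at (6.6,-.3) {};
  \node[vcore] (y) at (7.8,-.3) {};
  \node[vcore] (z) at (7.2,.55) {};
  \node[vleaf] (x1) at (5.7,-.7) {};
  \node[vleaf] (y1) at (8.7,-.7) {};
  \node[vleaf] (z1) at (7.2,1.45) {};
  \draw[redge] (x)--(y)--(z)--(x) (x)--(x1) (y)--(y1) (z)--(z1);
\end{tikzpicture}
\caption{Every red component produced by the proof of Theorem~\ref{thm:main} is a subgraph of one of these two graphs. Core vertices are dark.}
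\label{fig:components}
\end{figure}

From here to the end of Section~\ref{sec:signs}, the words \emph{leaf} and \emph{core vertex} are used only for red vertices. We allow the degree conditions of a crumby coloring to fail temporarily, at a price.

\begin{definition}[Defects and optimal colorings]\label{def:optimal}
A \emph{red defect} is a red vertex with no red neighbor. A \emph{blue defect} is a blue vertex of degree at least two with no red neighbor. Put
\[
\cost(c)=m(c)+3\cdot\#\{\text{red defects}\}+\#\{\text{blue defects}\}.
\]
A coloring is \emph{optimal} if it has minimum cost among all colorings of \(G\) and, subject to this, has as few red vertices of degree at most two as possible.
\end{definition}

\begin{definition}[Dependents and inner vertices]\label{def:inner}
Let \(s\) be a red vertex. A neighbor \(t\) of \(s\) is a \emph{dependent} of \(s\) if \(s\) is the only red neighbor of \(t\), and \(t\) is red or has degree at least two. The vertex \(s\) is \emph{inner} if it is adjacent to two core vertices that are not adjacent to each other.
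\end{definition}

Making a blue vertex red cannot create a defect at any other vertex. If a red vertex with a red neighbor is made blue, then the new defects are exactly its dependents, and no defect disappears.

The next lemma adapts \cite[Lemmas~14 and~16]{BB} to our cost function. Parts (b) and (e) split the neutral switch of that paper into two steps, each of which is neutral by itself.

\begin{lemma}[Local structure]\label{lem:local}
Every optimal coloring has the following properties.
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=2.1em,itemsep=0.25em]
\item A blue vertex of degree three has at least two red neighbors. Hence blue defects and blue dependents have degree two.
\item Let \(u\) be a neighbor of a defect \(t\). Then \(u\) has degree three, and its two other neighbors are red and are not defects. In particular, \(t\) lies in no triangle. Making \(u\) red gives an optimal coloring whose defects are the old ones other than \(t\).
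\item Every red defect has degree three.
\item Every core vertex has a dependent.
\item An inner vertex \(s\) has degree three, and its neighbors are two core vertices and a unique dependent \(t\). It lies in no red triangle. Making \(s\) blue gives an optimal coloring whose defects are the old ones together with \(t\).
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose that a blue vertex of degree three has at most one red neighbor, and make it red. If it has one red neighbor, then \(m\) drops by one and no defect appears. If it has none, then \(m\) drops by three and a blue defect becomes a red defect. In both cases the cost decreases.

(b) The vertex \(u\) is blue. Suppose that it has no red neighbor. Then \(t\) is blue and has degree at least two. Making both \(t\) and \(u\) red creates no defect and makes every edge at \(t\) or \(u\), other than \(tu\), bichromatic. This lowers the cost, which is impossible.

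So \(u\) has a red neighbor. Making \(u\) red creates no defect and removes the defect \(t\). It increases \(m\) by at most three if \(t\) is red, and by at most one if \(t\) is blue. In either case equality requires \(u\) to have two red neighbors other than \(t\). Since the cost cannot decrease, equality holds and no further defect disappears. As \(u\) has degree three, the new coloring is optimal.

(c) Let \(t\) be a red defect of degree at most two. By (b), it has no dependents. Making \(t\) blue removes a red defect, increases \(m\) by at most two, and creates at most one blue defect, namely \(t\). The cost does not increase, and there is one fewer red vertex of degree at most two, a contradiction.

(d) Making a core vertex blue decreases \(m\), so it must create a defect.

(e) A core vertex is not a dependent. By (d), the vertex \(s\) therefore has a third neighbor \(t\), which is its only dependent. The two core neighbors are adjacent neither to each other nor to \(t\). Now make \(s\) blue. If \(t\) is red, then \(m\) drops by three and one red defect appears. If \(t\) is blue, then \(m\) drops by one and one blue defect appears. The cost is unchanged and \(s\) has degree three, so the new coloring is optimal.
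\end{proof}

Call an optimal coloring \emph{separated} if no two of its inner vertices are adjacent.

\begin{lemma}[Separated colorings]\label{lem:separated}
In a separated coloring, every red component has at most three core vertices and at most one inner vertex. A separated coloring without defects is \(5\)-crumby, and its red components have at most eight vertices.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:local}(d), a core vertex is adjacent to at most two core vertices. So every nonempty red core is an induced path or cycle. The interior vertices of such a path are inner, and so are all vertices of such a cycle unless it is a triangle. In a separated coloring the core is therefore a triangle, with no inner vertex, or a path on at most three vertices, with at most one.

If there are no defects, then every red vertex has a red neighbor, and by Lemma~\ref{lem:local}(a) every blue vertex has at most one blue neighbor. The rest follows from Lemma~\ref{lem:small}.
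\end{proof}

\section{One-way recoloring sequences}\label{sec:sequences}

Fix an optimal coloring \(c_0\), with red class \(R_0\) and blue class \(B_0\), and fix a set \(W\subseteq B_0\).

\begin{definition}[\(W\)-sequence]\label{def:sequence}
A \emph{\(W\)-sequence} is a sequence of colorings \(c_0,c_1,\dots,c_k\) in which each coloring arises from the previous one by one of two operations.
\begin{enumerate}[label=\textnormal{(O\arabic*)},leftmargin=2.7em,itemsep=0.25em]
\item \emph{Promotion.} Make red a vertex of \(W\) that is currently adjacent to a defect.
\item \emph{Demotion.} Make blue a vertex of \(R_0\) that is currently inner.
\end{enumerate}
The sequence is \emph{maximal} if neither operation applies to \(c_k\).
\end{definition}

By Lemma~\ref{lem:local}, all colorings in a \(W\)-sequence are optimal, and only vertices of degree three are recolored. In particular, a vertex that is a blue defect or a blue dependent at some stage is blue at every stage. No vertex is recolored twice, so every \(W\)-sequence extends to a maximal one.

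\begin{lemma}[Maximal sequences]\label{lem:maximal}
The last coloring of a maximal \(W\)-sequence is separated, and none of its defects has a neighbor in \(W\).
\end{lemma}
\begin{proof}
The second assertion holds because (O1) does not apply. When a vertex is promoted, Lemma~\ref{lem:local}(b) shows that any blue neighbor it has is a blue defect, and such a neighbor is never recolored. Hence the promoted vertices form an independent set. Since (O2) does not apply, every inner vertex of the last coloring has been promoted.
\end{proof}

We must now choose \(c_0\) and \(W\) so that no defect survives. The following lemma traces a defect back to the initial coloring.

\begin{lemma}[Origin of defects]\label{lem:origin}
Suppose that every red defect of \(c_0\) has a neighbor outside \(W\). Let \(c_0,\dots,c_k\) be a \(W\)-sequence and let \(t\) be a defect of \(c_k\).
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=2.1em,itemsep=0.25em]
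\item The vertex \(t\) has not been recolored.
\item All neighbors of \(t\) in \(R_0\) have been demoted. If \(x\) is one of them, but not the one demoted last, then \(t\) is red and \(x\) is a core vertex of \(c_0\).
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose that \(t\) has been recolored. Then it has degree three, so it is a red defect and was promoted. Let \(r\) be the defect adjacent to \(t\) just before that promotion. Lemma~\ref{lem:local}(b), applied to the defect \(t\) of \(c_k\), shows that \(r\) has degree three. Thus \(r\) was a red defect. It is blue in \(c_k\), so it was demoted later, and \(r\in R_0\).

While \(r\) was a defect, its three neighbors were blue, and they have degree three by Lemma~\ref{lem:local}(b). So none of them was a blue dependent when \(r\) was demoted, and by Lemma~\ref{lem:local}(e) all three were red at that time. They were therefore all promoted, and they lie in \(W\subseteq B_0\). Hence \(r\) is a red defect of \(c_0\) with every neighbor in \(W\), contrary to the hypothesis.

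(b) The first assertion holds because \(t\) has no red neighbor in \(c_k\). When \(x\) was demoted, \(t\) had another red neighbor, so it was not the dependent of \(x\). It was therefore one of the two core neighbors of \(x\). By (a), the vertex \(t\) lies in \(R_0\) and is still red.

Let \(q\neq t\) be the dependent of \(x\) at its demotion. By Lemma~\ref{lem:local}(b), applied to the defect \(t\) and its neighbor \(x\), the vertex \(q\) is red in \(c_k\). A blue dependent is never recolored, so \(q\) was red when \(x\) was demoted, and it became a red defect at that step. Applying (a) to the sequence ending with that step gives \(q\in R_0\). Thus \(x\) has the two neighbors \(t\) and \(q\) in \(R_0\).
\end{proof}

This is already enough to deal with blue defects.

\begin{proposition}[Removing blue defects]\label{prop:blue}
If \(G\) has a separated coloring without red defects, then it has a separated coloring without defects.
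\end{proposition}
\begin{proof}
Let \(c_0\) be the given coloring and take \(W=B_0\). By Lemma~\ref{lem:separated}, the inner vertices of \(c_0\) lie in distinct red components. We may therefore begin a \(W\)-sequence by demoting all of them. Extend it to a maximal sequence. Its last coloring is separated by Lemma~\ref{lem:maximal}.

Suppose that this coloring has a defect \(t\). Then \(t\) has at least two neighbors, and by Lemma~\ref{lem:maximal} they all lie in \(R_0\). The hypothesis of Lemma~\ref{lem:origin} holds vacuously. That lemma shows that \(t\) is red and has never been recolored. So \(t\) has degree three, and the same lemma shows that two of its neighbors are core vertices of \(c_0\). These are nonadjacent, since a defect lies in no triangle. Thus \(t\) is inner in \(c_0\) and was demoted at the start, a contradiction.
\end{proof}

\section{Sign choice and removal of red defects}\label{sec:signs}

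A red defect of \(c_0\) needs a neighbor in \(W\), so that it can be repaired, and a neighbor outside \(W\), so that Lemma~\ref{lem:origin} applies. We obtain \(W\) from the signs of solutions of linear equations. The next lemma is Seymour's argument \cite{Seymour}, in the iterated form familiar from the theory of linear autarkies \cite{Kullmann}. A variable \emph{occurs} in a linear form if its coefficient is nonzero.

\begin{lemma}[Sign choice]\label{lem:sign}
Let \(P\) be a finite set and let \(\calF\) be a finite family of linear forms on \(\mathbb R^P\). Suppose that every nonempty subfamily has a common zero at which some variable occurring in the subfamily is nonzero. Then there is \(\varepsilon\in\{-1,1\}^P\) at which every form of \(\calF\) has both a positive and a negative term.
\end{lemma}
\begin{proof}
We use induction on \(|\calF|\), the empty family being trivial. Let \(\xi\) be a common zero of \(\calF\) as in the hypothesis. The forms all of whose terms vanish at \(\xi\) make up a proper subfamily \(\calF'\). Choose \(\varepsilon'\) for \(\calF'\) by induction. Let \(\varepsilon_u\) be the sign of \(\xi_u\) if \(\xi_u\ne0\), and let \(\varepsilon_u=\varepsilon'_u\) otherwise. A form in \(\calF'\) has the same terms at \(\varepsilon\) as at \(\varepsilon'\). Every other form has terms of both signs at \(\xi\), and those terms keep their signs at \(\varepsilon\).
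\end{proof}

For the rest of this section, let \(c_0\) be an optimal coloring with as many blue defects as possible and, subject to this, as many red defects as possible. By Lemma~\ref{lem:local}(e),
\begin{equation}\label{eq:noinner}
c_0\text{ has no inner vertex.}
\end{equation}
Let \(P\) be the set of vertices of \(B_0\) with three neighbors in \(R_0\). For \(v\in R_0\), let \(A(v)\) be the set of neighbors of \(v\) in \(B_0\). If \(t\) is a red defect of \(c_0\), then \(A(t)\) consists of three vertices of \(P\), by Lemma~\ref{lem:local}(b) and~(c).

\begin{definition}[Hinges]\label{def:hinge}
A \emph{hinge} is an edge with both ends in \(R_0\) whose ends can be named \(y,z\) so that
\begin{enumerate}[label=\textnormal{(H\arabic*)},leftmargin=2.7em,itemsep=0.2em]
\item both \(y\) and \(z\) have degree three, and neither lies in a triangle of \(G\);
\item in \(c_0\), the vertex \(z\) is a leaf and every other red neighbor of \(y\) is a core vertex;
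\item \(A(y)\) and \(A(z)\) are nonempty subsets of \(P\).
\end{enumerate}
\end{definition}

Distinct hinges are vertex-disjoint. Indeed, a leaf lies in only one red edge, and a hinge through a core vertex must join it to its unique adjacent leaf. No hinge contains a defect.

\begin{lemma}[Choice of \(W\)]\label{lem:W}
There is a set \(W\subseteq P\) such that
\begin{enumerate}[label=\textnormal{(W\arabic*)},leftmargin=2.9em,itemsep=0.2em]
\item every red defect of \(c_0\) has a neighbor in \(W\) and a neighbor outside \(W\);
\item if \(s,t\) are the ends of a hinge, in either order, and \(A(s)\subseteq W\), then \(A(t)\cap W\neq\emptyset\).
\end{enumerate}
\end{lemma}
\begin{proof}
To each red defect \(t\) and each hinge \(yz\) assign, respectively, the linear forms
\[
\sum_{u\in A(t)}\xi_u
\qquad\text{and}\qquad
\frac1{|A(y)|}\sum_{u\in A(y)}\xi_u-\frac1{|A(z)|}\sum_{u\in A(z)}\xi_u .
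\]
The sets \(A(y)\) and \(A(z)\) are disjoint by (H1). If Lemma~\ref{lem:sign} applies to this family, then \(W=\{u\in P:\varepsilon_u=1\}\) satisfies (W1) and (W2). We check its hypothesis for a nonempty subfamily \(\calF'\).

If all forms in \(\calF'\) come from hinges, the all-ones vector is a suitable common zero. If more than \(|\calF'|\) variables occur in \(\calF'\), a suitable common zero exists by a dimension count. Suppose that neither case holds. Every form has at least three variables, since \(|A(t)|=3\), \(|A(z)|=2\) and \(|A(y)|\ge1\). Every variable occurs in at most three forms, since the red defects and hinges are pairwise disjoint. Double counting now shows that every form of \(\calF'\) has exactly three variables, and that every variable occurring in \(\calF'\) occurs in exactly three of its forms.

Take a red defect \(t\) whose form is in \(\calF'\). Let \(u\) be a neighbor of \(t\), and let \(a,b\) be the other neighbors of \(u\). They are not defects, by Lemma~\ref{lem:local}(b), so they lie in two hinges whose forms have exactly three variables. In such a hinge \(yz\), the vertex \(y\) has two red neighbors: the leaf \(z\) and a core vertex.

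Make \(u\) red. The coloring is still optimal and \(a\) is a core vertex, so \(a\) has a dependent. It follows that \(a\) is not the leaf \(z\) of its hinge, because \(y\) and both vertices of \(A(z)\) have at least two red neighbors. The same applies to \(b\). Thus in \(c_0\) the neighbors of \(a\) are \(u\), a leaf, and a core vertex \(a'\), and those of \(b\) are \(u\), a leaf, and a core vertex \(b'\). By (H1), the vertices \(a\) and \(b\) are nonadjacent. Hence \(a'\ne b'\), as otherwise this vertex would contradict \eqref{eq:noinner}. In particular, \(b'\) is neither \(a\) nor a neighbor of \(a\).

With \(u\) red, the vertex \(a\) has the core neighbors \(u\) and \(a'\), so it is inner by (H1). Make it blue. Both \(u\) and \(b'\) are still core vertices, so \(b\) is inner; make it blue as well. The three recolorings preserve optimality, remove the red defect \(t\), create two red defects, and leave the blue defects unchanged. This contradicts the choice of \(c_0\).
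\end{proof}

\begin{proposition}[Removing red defects]\label{prop:red}
The graph \(G\) has a separated coloring without red defects.
\end{proposition}
\begin{proof}
Take \(W\) from Lemma~\ref{lem:W}, and let \(c_0,\dots,c_k\) be a maximal \(W\)-sequence. Then \(c_k\) is separated, and Lemma~\ref{lem:origin} applies by (W1).

Since \(W\subseteq P\), no promoted vertex has a neighbor in \(B_0\). So the blue defects of \(c_0\) remain blue defects throughout. It follows that
\begin{equation}\label{eq:nobluedep}
\text{no inner vertex of any }c_i\text{ has a blue dependent,}
\end{equation}
for making such a vertex blue would give an optimal coloring with more blue defects than \(c_0\).

Suppose that \(c_k\) has a red defect \(t\). By Lemmas~\ref{lem:maximal} and~\ref{lem:origin}, it has no neighbor in \(W\) and it lies in \(R_0\). By (W1) it is not a defect of \(c_0\), so it has a neighbor in \(R_0\). Let \(s\) be the neighbor of \(t\) that was demoted last. Just before this demotion, \(t\) was the dependent of \(s\), and the other two neighbors of \(s\) were core vertices. All three were red, and therefore
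\begin{equation}\label{eq:violation}
A(s)\subseteq W
\qquad\text{and}\qquad
A(t)\cap W=\emptyset .
\end{equation}
We show that \(st\) is a hinge, which contradicts (W2).

By Lemma~\ref{lem:local}, both \(s\) and \(t\) have degree three and \(t\) lies in no triangle. A triangle through \(s\) would have been red just before the demotion of \(s\), so there is none. This proves (H1). We have \(A(s)\subseteq P\) by \eqref{eq:violation}. If \(x\in A(t)\), then \(x\) has three red neighbors in \(c_k\), by Lemma~\ref{lem:local}(b). None of them was promoted, because \(x\in B_0\). Hence \(A(t)\subseteq P\) as well.

\emph{Claim: every vertex \(v\in R_0\setminus\{s,t\}\) adjacent to \(s\) or \(t\) is a core vertex of \(c_0\).} For neighbors of \(t\) this is Lemma~\ref{lem:origin}(b). Suppose that \(v\) is adjacent to \(s\) and is a leaf of \(c_0\). It was a core vertex just before \(s\) was demoted, so some neighbor of \(v\) was promoted earlier. Consider the coloring immediately after the first such promotion, say of \(u\). There \(v\) is red and its red neighbors are exactly \(u\) and \(s\). The vertex \(u\) is a core vertex by Lemma~\ref{lem:local}(b), and \(s\) is a core vertex because \(t\) and \(v\) are red. They are nonadjacent by (H1). Hence \(v\) is inner, and its dependent is its third neighbor, which is blue. This contradicts \eqref{eq:nobluedep} and proves the claim.

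By \eqref{eq:noinner} and (H1), each of \(s\) and \(t\) is adjacent to at most one core vertex of \(c_0\). By the claim, each of them therefore has a neighbor in \(B_0\), which completes (H3). If \(s\) is not a leaf of \(c_0\), then by the claim it has a core neighbor other than \(t\), so \(t\) is a leaf. Thus one of \(s,t\) is a leaf, and the claim gives (H2). So \(st\) is a hinge.
\end{proof}

\section{Flips and heights in cubic graphs}\label{sec:flips}

We turn to the tools for Theorem~\ref{thm:radius}. In this section \(G\) is a connected cubic graph on \(n\) vertices, and leaves and core vertices may have either color. To \emph{switch} a set \(S\) is to change the color of each of its vertices. This changes the status, monochromatic or bichromatic, of exactly the edges with one end in \(S\).

\begin{definition}[Minimal colorings]\label{def:minimal}
A coloring \(c\) is \emph{minimal} if it has no singleton and, subject to this, \(m(c)\) is as small as possible. A monochromatic edge is a \emph{link} if both of its ends are core vertices, and is \emph{pendant} otherwise. A \emph{hub} is a core vertex incident with no pendant edge. A \emph{pivot} is a vertex incident with two links and one pendant edge.
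\end{definition}

Minimal colorings exist, since the all-red coloring has no singleton.

\begin{lemma}[Components of a minimal coloring]\label{lem:hubs}
In a minimal coloring the following hold.
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=2.1em,itemsep=0.25em]
\item Every hub is incident with three links.
\item A monochromatic component containing a hub has radius at most two.
\item A nonempty core without a hub is a path or a cycle, and its vertices with two links are pivots.
\end{enumerate}
Consequently, a monochromatic component in which no link joins two pivots has radius at most two.
\end{lemma}
\begin{proof}
(a) Switching a hub with exactly two links would decrease \(m\) by one and create no singleton.

(b) Let \(h\) be a hub. It suffices to show that no neighbor \(u\) of \(h\) is incident with a link \(uv\ne uh\), for then the core consists of \(h\) and its neighbors. Suppose that there is such a link. By (a), the third edge \(uw\) at \(u\) is monochromatic. If it is a link, switch \(S=\{h,u\}\), which destroys four monochromatic edges and creates none. If it is pendant, then \(w\) is a leaf; switch \(S=\{h,u,w\}\), which destroys three monochromatic edges and creates two.

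In both cases every vertex of \(S\) keeps a neighbor of its own color inside \(S\). A vertex outside \(S\) loses at most two monochromatic edges, and all edges that it loses are links. If it loses one, it has another because it is a core vertex. If it loses two, it has a third by (a). So no singleton appears, contrary to minimality.

(c) Every vertex of the core is incident with a pendant edge, and hence with at most two links.

Finally, if no link joins two pivots, then a core as in (c) is a path on at most three vertices, and Lemma~\ref{lem:small} applies.
\end{proof}

Let \(s\) be a pivot with pendant edge \(st\), so that \(t\) is a leaf. The \emph{flip at \(s\)} switches \(\{s,t\}\). Note that \(st\) is the only pendant edge at either of its ends.

\begin{lemma}[Flips]\label{lem:flip}
In a minimal coloring, the flip at \(s\) gives a minimal coloring with the same pendant edges. The two links at \(s\) become bichromatic, the two bichromatic edges at \(t\) become links, and no other link appears or disappears. Afterwards \(t\) is a pivot, and the flip at \(t\) restores the original coloring.
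\end{lemma}
\begin{proof}
Let \(sa,sb\) be the links at \(s\), and let \(tp,tq\) be the bichromatic edges at \(t\). The vertices \(a,b,p,q\) are distinct, since \(a,b\) have one color and \(p,q\) the other. Among the monochromatic edges, the flip replaces \(sa,sb\) by \(tp,tq\). As \(a\) and \(b\) were core vertices, it creates no singleton, so the new coloring is minimal. In it, \(s\) is a leaf and \(t,p,q\) are core vertices. Thus \(st\) is pendant and \(tp,tq\) are links.

Another link could become pendant only if \(a\) or \(b\) had been a hub with two links before the flip. Another pendant edge could become a link only if \(p\) or \(q\) were a hub with two links after it. Lemma~\ref{lem:hubs}(a) excludes both possibilities.
\end{proof}

Consider a sequence of flips leading from a minimal coloring \(c\) to a coloring \(c'\). Define the \emph{height} \(f\colon V(G)\to\mathbb Z\) by starting from \(f=0\) and, at each flip with pivot \(s\) and leaf \(t\), decreasing \(f(s)\) by one and increasing \(f(t)\) by one. Let \(\lambda_c(e)\) be \(1\) if \(e\) is a link of \(c\), and \(0\) otherwise. By Lemma~\ref{lem:flip} and induction on the number of flips,
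\begin{equation}\label{eq:height}
f(p)+f(q)=\lambda_{c'}(pq)-\lambda_{c}(pq)\in\{-1,0,1\}
\qquad\text{for every edge }pq .
\end{equation}
In particular, the values of \(|f|\) at adjacent vertices differ by at most one. Links and heights play the roles of tokens and firing counts in the marked graphs of Commoner, Holt, Even and Pnueli \cite{CHEP}, and Claim~1 in the next section is their observation that a cycle without tokens stays that way.

\begin{lemma}[Stopping or bipartiteness]\label{lem:dichotomy}
Let \(c\) be a minimal coloring. Suppose that every coloring obtainable from \(c\) by zero or more flips has a link joining two pivots. Then \(G\) is bipartite, the pendant edges of \(c\) form a perfect matching, and some sequence of flips starting from \(c\) recolors every vertex at least once.
\end{lemma}
\begin{proof}
Build a sequence of flips as follows. In the current coloring take a link \(pq\) joining two pivots. By \eqref{eq:height}, one of its ends, say \(p\), has \(f(p)\le0\). Let \(pt\) be the pendant edge at \(p\). It is pendant throughout the sequence, so \eqref{eq:height} gives \(f(t)=-f(p)\ge0\). The flip at \(p\) therefore increases \(\sum_v|f(v)|\) by two.

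Continue until this sum is at least \(n^2\). Then \(|f(v)|\ge n\) for some \(v\), and since \(G\) is connected, \(f\) is nowhere zero. By \eqref{eq:height}, adjacent vertices have heights of opposite signs, so \(G\) is bipartite. Every vertex has been recolored by a flip, and hence lies in exactly one pendant edge.
\end{proof}

\section{Proofs of the main theorems and a remark}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:red} gives a separated coloring without red defects. Proposition~\ref{prop:blue} then gives a separated coloring without any defects. By Lemma~\ref{lem:separated}, it is \(5\)-crumby and its red components have at most eight vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radius}]
A subcubic graph of radius at most two has at most \(1+3+6=10\) vertices, so only the assertion about the radius needs proof. Suppose that \(G\) is a counterexample; we may assume that it is connected. By Lemma~\ref{lem:hubs}, every minimal coloring has a link joining two pivots. So the conclusion of Lemma~\ref{lem:dichotomy} holds for every minimal coloring. In particular, \(G\) has a bipartition \((X,Y)\), and
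\begin{equation}\label{eq:matching}
\text{the pendant edges of every minimal coloring form a perfect matching.}
\end{equation}
Thus minimal colorings have no hubs.

Let \(\calC\) be the set of colorings obtainable by flips from one fixed minimal coloring. They all have the same matching \(M\) of pendant edges. Write \(\bar v\) for the partner of \(v\) in \(M\). Call a flip \emph{forward} if its pivot lies in \(Y\). By Lemma~\ref{lem:flip}, a forward flip at \(y\) destroys the two links at \(y\) and creates two links at \(\bar y\in X\). The inverse of a flip at a vertex of \(X\) is a forward flip.

\smallskip
\emph{Claim 1: every coloring in \(\calC\) has a pivot in \(X\) and a pivot in \(Y\).} Suppose, by symmetry, that some coloring in \(\calC\) has no pivot in \(Y\). Then every vertex of \(Y\) is incident with a bichromatic edge. Leaving \(Y\) along bichromatic edges and returning along \(M\), we find a cycle that alternates between bichromatic edges and edges of \(M\). No vertex of this cycle is a pivot or the partner of a pivot, so a flip leaves all colors on the cycle unchanged. By induction, so does every sequence of flips. This contradicts Lemma~\ref{lem:dichotomy}.

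\smallskip
Now choose an edge \(xy\), with \(x\in X\) and \(y\in Y\), and colorings \(c_0,\dots,c_k\in\calC\) such that each \(c_i\) with \(i\ge1\) arises from \(c_{i-1}\) by a forward flip, the edge \(xy\) is a link in all of them, and \(k\ge0\) is as large as possible. Such choices exist by Claim~1. To see that \(k\) is bounded, note that none of these flips recolors \(x\) or \(y\). The height of the sequence therefore has \(f(y)=0\), so \(|f|<n\) everywhere and \(k=\sum_{v\in X}f(v)\le n^2\).

A flip at a pivot of \(c_k\) in \(Y\setminus\{y\}\) would extend the sequence at its end. A flip at a pivot of \(c_0\) in \(X\setminus\{x\}\) would extend it at its beginning. By Claim~1, it follows that \(y\) is the unique pivot of \(c_k\) in \(Y\), and that \(x\) is a pivot of \(c_0\). Let \(c_{k+1}\) be obtained from \(c_k\) by the flip at \(y\), and let \(c_{-1}\) be obtained from \(c_0\) by the flip at \(x\). Then each of \(c_0,\dots,c_{k+1}\) arises from its predecessor by a forward flip. Let \(p,q\in X\) be the two neighbors of \(\bar x\) other than \(x\).

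\smallskip
\emph{Claim 2: in \(c_k\), the edge \(xy\) is the only link at \(x\), and \(p\) and \(q\) are leaves.} A forward flip creates a link at a vertex of \(X\) only if it recolors that vertex. Since \(x\) is not recolored between \(c_0\) and \(c_k\), a second link at \(x\) in \(c_k\) would be a link in all of \(c_0,\dots,c_k\). It would also survive the flip at \(y\), contrary to the maximality of \(k\).

In each of \(c_0,\dots,c_k\), the vertex \(x\) is a core vertex and \(x\bar x\) is pendant, so \(\bar x\) is a leaf. A forward flip that recolors \(p\) makes \(p\bar x\) a link. Hence \(p\) is not recolored between \(c_0\) and \(c_k\). Nor is it recolored between \(c_{-1}\) and \(c_0\), where only \(x\) and \(\bar x\) change. A link at \(p\) in \(c_k\) would thus be a link in all of \(c_{-1},\dots,c_k\), again contrary to maximality. So \(p\bar p\) is the only monochromatic edge at \(p\). The same argument applies to \(q\), and the claim follows.

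\smallskip
We now work in \(c_k\). Let \(K\) be the monochromatic component containing \(x\) and \(y\). Every link joining two pivots is incident with \(y\), so all other components have radius at most two by Lemma~\ref{lem:hubs}. In the core of \(K\), the vertex \(x\) has one link, and every vertex of \(Y\setminus\{y\}\) has at most one. This core is therefore a path that starts with \(x,y\) and has at most four vertices. The vertex \(\bar x\) is a leaf of \(K\), and \(p,q\) have the color opposite to that of \(K\).

Suppose first that \(\bar p\) and \(\bar q\) are both leaves. By Claim~2, the edges \(p\bar p\) and \(q\bar q\) are then two monochromatic components. Switch \(\{\bar x\}\). These two components merge into the path \(\bar p\,p\,\bar x\,q\,\bar q\), which has radius two. In \(K-\bar x\) the vertex \(x\) is a leaf, so the core has at most three vertices and Lemma~\ref{lem:small} applies. No other component changes, and no singleton appears. Thus \(G\) is not a counterexample.

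We may therefore assume that \(\bar p\) is a core vertex. Let \(z\) be the neighbor of \(p\) other than \(\bar p\) and \(\bar x\), and switch \(\{\bar x,p\}\). Among the monochromatic edges, this replaces \(x\bar x\) and \(p\bar p\) by \(q\bar x\) and \(pz\). The vertices \(x\) and \(\bar p\) were core vertices, and each of \(\bar x\) and \(p\) gains a monochromatic edge. So there is no singleton, and the new coloring is minimal. By Claim~2, the only monochromatic edge at \(x\) is now \(xy\). The vertex \(\bar y\) was a leaf of \(K\). It lies in \(X\setminus\{x,p,q\}\), so none of its edges has changed. Hence \(xy\) and \(y\bar y\) are two pendant edges at \(y\), contradicting \eqref{eq:matching}.
\end{proof}

It remains open whether every subcubic graph has a \(4\)-crumby coloring. Any proof has to cope with defects that cannot be repaired locally. To see this, root the infinite cubic tree at a red vertex \(t\) with three blue children, and continue by the following rules. A blue vertex has two red children. A red vertex with a blue parent has one child of each color. A red vertex with a red parent has two blue children. This coloring is crumby except that \(t\) has no red neighbor.

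No change of finitely many colors makes it \(4\)-crumby. Indeed, let \(v\) be a recolored vertex farthest from \(t\). If \(v\) was blue, it is now the middle of a red path with four edges. If \(v\) was red and has a red child, that child now has no red neighbor. Otherwise \(v\) is now a blue vertex with at least two blue children.

\begin{thebibliography}{99}

\bibitem{Barat}
J.~Bar\'at.
Decomposition of cubic graphs related to Wegner's conjecture.
\emph{Discrete Mathematics}, 342(5):1520--1527, 2019.

\bibitem{BB}
J.~Bar\'at and Z.~L. Bl\'azsik.
Two-coloring cubic graphs with small monochromatic components, but without singletons.
arXiv:2609.30893, 2026.

\bibitem{BBD}
J.~Bar\'at, Z.~L. Bl\'azsik, and G.~Dam\'asdi.
Crumby colorings --- red-blue vertex partition of subcubic graphs regarding a conjecture of Thomassen.
\emph{Discrete Mathematics}, 346(4):113281, 2023.

\bibitem{Workshop}
J.~Bar\'at, S.~Cambie, G.~Hahn, D.~Mattiolo, A.~Onderko, I.~Schiermeyer, and Zs.~Tuza.
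Open problems of the 32nd Workshop on Cycles and Colourings.
arXiv:2411.10046, 2024.

\bibitem{BellittoEtAl}
T.~Bellitto, T.~Klimo\v{s}ov\'a, M.~Merker, M.~Witkowski, and Y.~Yuditsky.
Counterexamples to Thomassen's conjecture on decomposition of cubic graphs.
\emph{Graphs and Combinatorics}, 37(6):2595--2599, 2021.

\bibitem{CHEP}
F.~Commoner, A.~W. Holt, S.~Even, and A.~Pnueli.
Marked directed graphs.
\emph{Journal of Computer and System Sciences}, 5(5):511--523, 1971.

\bibitem{Kullmann}
O.~Kullmann.
Investigations on autark assignments.
\emph{Discrete Applied Mathematics}, 107:99--137, 2000.

\bibitem{PinterK4}
J.~Pint\'er.
Subcubic \(K_4\)-minor-free graphs without crumby colorings.
arXiv:2605.04706, 2026.

\bibitem{PinterOuter}
J.~Pint\'er.
The crumby coloring conjecture for subcubic outerplanar graphs.
arXiv:2607.06515, 2026.

\bibitem{Seymour}
P.~D. Seymour.
On the two-colouring of hypergraphs.
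\emph{Quarterly Journal of Mathematics, Oxford}, 25:303--312, 1974.

\bibitem{Thomassen}
C.~Thomassen.
The square of a planar cubic graph is 7-colorable.
\emph{Journal of Combinatorial Theory, Series B}, 128:192--218, 2018.

\bibitem{Wegner}
G.~Wegner.
Graphs with given diameter and a coloring problem.
Technical report, University of Dortmund, 1977.

\end{thebibliography}
\end{document}
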